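\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\abs}[1]{\left|{#1}\right|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Galois branching laws and distinction}
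\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/F$ be a quadratic extension of $p$-adic fields and let $n\ge3$. We determine all irreducible quotients of the restriction to $\GL_n(F)$ of a generic representation of $\GL_n(E)$. Every infinite-dimensional representation with the correct central character occurs, apart from one family of exceptions governed by distinction. For tempered representations of $\GL_n(E)$ we compute all the multiplicities. We also treat quaternionic general linear groups and quasi-split groups not of type $A$ or $C$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the restriction of representations from $\GL_n(E)$ to $\GL_n(F)$, where $E/F$ is a quadratic extension of $p$-adic fields with Galois involution $\sigma$.

For irreducible smooth complex representations $\pi$ of $\GL_n(E)$ and $\tau$ of $\GL_n(F)$, put
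\[
m(\pi,\tau)=\dim\Hom_{\GL_n(F)}(\pi,\tau).
\]
Call $\pi$ and $\tau$ \emph{compatible} if their central characters agree on $F^\times$. This is necessary for $m(\pi,\tau)\neq0$, and the branching problem asks what else is needed.

When $\tau$ is a character, this is the problem of distinction. Flicker \cite{Fl91} proved that $m(\pi,1)\le1$, and Matringe \cite{Ma11} classified the generic $\pi$ that are distinguished, that is, satisfy $m(\pi,1)=1$. Write $\pi^*=(\pi^\sigma)^\vee$. Call a generic representation \emph{primitive} if it is either square-integrable and distinguished, or of the form $\Delta\times\Delta^*$ with $\Delta$ essentially square-integrable. Then the distinguished generic representations are the irreducible products of primitive ones.

For $n=2$, Prasad \cite{Pr92} treated arbitrary $\tau$ (see also \cite{Gan}). The multiplicity is at most one, and for generic pairs it is decided by a twisted triple product root number. For $n\ge3$, Flicker's zeta integrals produce quotients among the degenerate principal series. To our knowledge the full set of quotients has not been determined, even for cuspidal $\pi$. We determine it for every generic $\pi$.

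Let $\Lambda=C^\infty(\PP^{n-1}(F))/\C$, an irreducible representation of $\GL_n(F)$. Our first result is the following (see Theorem \ref{thm: law}).

\begin{theorem}\label{intro 1}
Let $n\ge3$. Let $\pi$ be generic, and let $\tau$ be infinite-dimensional and compatible with $\pi$. Then $m(\pi,\tau)=0$ if and only if there is a character $\chi$ of $E^\times$ such that $\chi\pi$ is primitive and $\chi\tau$ is isomorphic to $\Lambda$ or $\Lambda^\vee$.
\end{theorem}

To describe the multiplicities, call $\tau$ \emph{minimal} if it is an infinite-dimensional subquotient of a representation parabolically induced from a character of $\GL_{n-1}(F)\times\GL_1(F)$. For a distinguished generic $\pi$, let $r(\pi)$ be the least number of factors needed to write $\pi$ as a product of primitive representations. Put $r(\pi)=0$ if $\pi$ is not distinguished. The next statement combines Theorems \ref{thm: big}, \ref{thm: law} and \ref{thm: temp}.

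\begin{theorem}\label{intro 2}
Keep the assumptions of Theorem \ref{intro 1}.
\begin{enumerate}
\item If $\tau$ is not minimal, then $m(\pi,\tau)=\infty$.
\item If $\tau$ is minimal and is not a twist of $\Lambda$ or $\Lambda^\vee$, then $m(\pi,\tau)=1$.
\item If $\tau$ is $\Lambda$ or $\Lambda^\vee$, then $m(\pi,\tau)$ is finite. For tempered $\pi$ it equals $\abs{r(\pi)-1}$.
\end{enumerate}
\end{theorem}

For most other Galois pairs there are no exceptions. Theorem \ref{thm: other} contains the following.

\begin{theorem}\label{intro 3}
Let $\mathbf H$ be either $\GL_m(D)$, with $D$ the quaternion division algebra over $F$ and $m\ge2$, or a quasi-split, absolutely simple adjoint group not of type $A$ or $C$. Let $\pi$ be a generic representation of $\mathbf H(E)$. Then every compatible, infinite-dimensional irreducible representation of $\mathbf H(F)$ is a quotient of $\pi$ with infinite multiplicity.
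\end{theorem}

We do not treat unitary groups or groups of type $C$. For non-tempered $\pi$ we decide whether $m(\pi,\Lambda)$ vanishes, but we do not compute its value.

The paper is arranged as follows. Section \ref{sec: stable} deals with non-minimal $\tau$. A regular nilpotent element of the Lie algebra over $E$ that lies in no proper $F$-parabolic subalgebra gives compactly induced direct summands of the restriction of $\pi$. We count their maps to $\tau$ by the local character expansion. The idempotents used there go back to Howe, Rodier \cite{Ro} and M\oe glin--Waldspurger \cite{MW}. The role of stability follows Reeder--Yu \cite{RY} and, for branching problems, Nelson--Venkatesh \cite{NV}. For $\GL_n$ over an algebraically closed field, the existence of the required elements is a case of the additive Deligne--Simpson problem \cite{CB}. We need rational solutions, and we find them by degenerating $E$ to the dual numbers.

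Section \ref{sec: families} collects homological facts about families of unramified twists. In Section \ref{sec: minimal} we apply them to minimal $\tau$. A non-distinguished $\pi$ compatible with $\Lambda$ maps onto $\Lambda$, and this property passes to limits. The primitive representations are exactly those that cannot be reached by such a limit, and for them we obtain vanishing by counting poles of the Asai $L$-factor. The use of derivatives and deformations follows \cite{CPS,Ka,Ma09}. The use of finite generation is in the spirit of \cite{AAG}.

In Section \ref{sec: temp} we express $m(\pi,\Lambda)$, for tempered $\pi$, through the number of equations of the distinguished locus near $\pi$. The use of two opposite mirabolic filtrations there parallels \cite{CS}. Section \ref{sec: other} treats the other groups.

\section{Notation and Preliminaries}

Let $\oo$ be the ring of integers of $F$, $\varpi$ a uniformizer and $q$ the order of the residue field. Write $E=F(\xi)$ with $\xi^2\in F$, and let $\pr(a+\xi b)=b$. Fix a non-trivial character $\psi$ of $F$. Whittaker models and derivatives are taken with respect to $\psi\circ\pr$, which is trivial on $F$. Generic representations are irreducible by convention.

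Put $G_n=\GL_n(E)$, $H_n=\GL_n(F)$ and $\nu=\abs{\det}_E$. For $h\in H_n$ let $\abs h=\abs{\det h}_F=\nu^{1/2}(h)$. We write $\times$ for normalized parabolic induction, $\ind$ for unnormalized compact induction, and $c_\pi$ for the central character of $\pi$. With $g^\iota={}^tg^{-1}$, we have $\pi^\iota\simeq\pi^\vee$ for irreducible $\pi$ \cite{GK}. In particular,
\begin{equation}\label{eq: dual}
m(\pi,\tau)=m(\pi^\vee,\tau^\vee).
\end{equation}

The following facts are from \cite{BZ,Ze}. An essentially square-integrable representation $\Delta=\St_l(\rho)$ corresponds to a segment $\nu^{(1-l)/2}\rho,\dots,\nu^{(l-1)/2}\rho$ of cuspidal representations. Its exponent $e(\Delta)$ is the real number for which $\nu^{-e(\Delta)}\Delta$ is unitary. Its non-zero derivatives are the trivial representation of $G_0$ and the representations
\[
\St_{l-i}(\nu^{i/2}\rho),\qquad 0\le i<l.
\]
We call the latter the \emph{truncations} of $\Delta$. They have the same upper end as $\Delta$, and exponent $e(\Delta)+i/2$. The generic representations are the irreducible products $\Delta_1\times\dots\times\Delta_t$. By the Leibniz rule, each derivative of a product is filtered by products of derivatives of the factors.

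Let $S=C_c^\infty(F^n)$ and $S_0=C_c^\infty(F^n\setminus\{0\})$, with $H_n$ acting by right translation on row vectors. Let $S_\omega$ be the largest quotient of $S_0$ with central character $\omega$. The twists of the $S_\omega$ are the representations induced from characters of $H_{n-1}\times H_1$. Up to twist, the only reducible ones are $S_1=C^\infty(\PP^{n-1}(F))$ and its dual, and these have length two. So a minimal representation is a twist of $\Lambda$, of $\Lambda^\vee$, or of an irreducible $S_\omega^\vee$ with $\omega\ne1$.

\subsection{Distinction and Asai factors}

\begin{lemma}[{\cite[Propositions 11 and 12 and their proofs]{Fl91}}]\label{lem: flicker}
Every bi-$H_n$-invariant distribution on $G_n$ is invariant under $g\mapsto(g^\sigma)^{-1}$. For irreducible $\pi$ we have $m(\pi,1)\le1$, and $\pi\simeq\pi^*$ if $\pi$ is distinguished. \qed
\end{lemma}

\begin{proposition}\label{prop: dist}
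\begin{enumerate}
\item \cite[Theorem 5.2]{Ma11} A generic representation is distinguished if and only if it is a product of primitive representations.
\item \cite[Proposition 3.4]{Gu} Suppose that the segment of $\Delta$ does not precede that of $\Delta'$, and that $\Delta\times\Delta'$ is distinguished. Then $\Delta'\simeq\Delta^*$, or both $\Delta$ and $\Delta'$ are distinguished. \qed
\end{enumerate}
\end{proposition}

Let $U_n$ be the upper triangular unipotent group. For a generic $\pi$, a Whittaker function $W$ of $\pi$ and $\Phi\in S$, let
\[
I(s,W,\Phi)=\int_{U_n(F)\backslash H_n}W(h)\,\Phi((0,\dots,0,1)h)\abs h^s\,dh .
\]
These integrals converge for large $\operatorname{Re}s$ and span a fractional ideal $L(s,\pi)\C[q^{\pm s}]$ \cite{Fl93,Ka}. A change of variable gives
\begin{equation}\label{eq: shift}
I\bigl(s,W,\Phi-\Phi(\varpi^{-1}\cdot)\bigr)=\bigl(1-c_\pi(\varpi)q^{-ns}\bigr)I(s,W,\Phi).
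\end{equation}
Note that $\Phi-\Phi(\varpi^{-1}\cdot)\in S_0$.

\begin{lemma}\label{lem: asai}
Let $\Delta$ be essentially square-integrable.
\begin{enumerate}
\item If some truncation of $\Delta$ is distinguished, then $L(s,\Delta)$ has a pole at $s=0$.
\item If $\Delta\times\Delta^*$ is irreducible, then $L(s,\Delta\times\Delta^*)L(s,\Delta)^{-1}L(s,\Delta^*)^{-1}$ has a pole at $s=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite{Ma09,Ma11}, $L(s,\pi)$ is the Asai factor of the Langlands parameter of $\pi$. So the function in (2) is the Rankin--Selberg factor of the pair $(\Delta,\Delta^\vee)$, which has a pole at $0$. Moreover
\[
L(s,\St_l(\rho))=\prod_{i=0}^{l-1}L(s+i,\eta^{l-1-i}\rho),
\]
where $\eta$ extends the quadratic character of $E/F$. Hence the factor of a truncation is a subproduct of $L(s,\Delta)$. It has a pole at $0$ when the truncation is distinguished \cite{AKT}.
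\end{proof}

\subsection{The local character expansion}\label{ss: exp}

Let $\mathbf H$ be a connected reductive $F$-group. Put $H=\mathbf H(F)$ and $G=\mathbf H(E)$. Let $Z$ be the centre of $H$, and $H_{\rm ad}$ the group of $F$-points of the adjoint group. Representations of $G$ and $H$ are compatible if their central characters agree on $Z$.

Let $\h$ be the Lie algebra of the derived group, $\rk\h$ its absolute rank, $\kappa$ its Killing form and $\g=\h\otimes E$. Let $\pr(X_0+\xi X_1)=X_1$ for $X_0,X_1\in\h$. On $\g$ we use the form $\langle X,x\rangle=\pr\kappa(X,x)$, so that
\[
\langle X,y\rangle=\kappa(\pr X,y),\qquad y\in\h .
\]
Fourier transforms on $\g$ and $\h$ have kernels $\psi(\langle\cdot,\cdot\rangle)$ and $\psi\circ\kappa$, and use self-dual measures.

Let $\pi$ be an irreducible representation of $G$. For $f\in C_c^\infty(\g)$ supported near $0$, put $\pi(f)=\int f(x)\pi(\exp x)\,dx$. By \cite{HC},
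\[
\tr\pi(f)=\sum_\OO c_\OO(\pi)\int_\OO\hat f,
\]
where $\OO$ runs over the nilpotent $G$-orbits. Each $\OO$ is stable under multiplication by squares $t\in F^{\times2}$, and $\int_\OO\phi(tX)\,dX=\abs t^{-\dim_F\OO/2}\int_\OO\phi$. The same holds for $H$.

Among the orbits with non-zero coefficient, those of largest dimension are called \emph{leading}. We need three results of \cite[I.17 and II.2]{MW}, extended to $p=2$ in \cite{Va}.
\begin{itemize}
\item The coefficient of a leading orbit is positive.
\item If $X$ is regular nilpotent and $\pi$ is generic for the character $\exp x\mapsto\psi(\langle X,x\rangle)$ of a maximal unipotent subgroup opposite to $X$, then the orbit of $X$ is leading for $\pi$.
\item An irreducible representation of $H_n$ has one leading orbit. Its number of Jordan blocks is the largest length of a segment in the Zelevinsky parameter of the representation.
\end{itemize}
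By the last result, for $n\ge3$ the leading orbit consists of matrices of rank at most one only for characters and minimal representations.

\section{Stable nilpotent elements and infinite multiplicities}\label{sec: stable}

We keep the notation of \S\ref{ss: exp}.

\begin{definition}
An element $X_0+\xi X_1$ of $\g$ is \emph{stable} if no proper parabolic subalgebra of $\h$ contains both $X_0$ and $X_1$.
\end{definition}

\begin{lemma}\label{lem: proper}
\begin{enumerate}
\item The stable elements form an open set. If $C$ is a compact set of stable elements and $C'\subset\g$ is any compact set, then $\{h\in H_{\rm ad}:hC\cap C'\ne\emptyset\}$ is compact.
\item No non-zero nilpotent element of $\h$ commutes with a stable element.
\item Let $X$ be stable and regular nilpotent, with $G$-orbit $\OO$. Then the stabilizer of $X$ in $H_{\rm ad}$ is trivial, and $\pr:\OO\to\h$ is a submersion at $X$.
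\end{enumerate}
\end{lemma}
\begin{proof}
Openness follows from the compactness of the flag varieties of $H$. Suppose that $X_j\to X$ in $C$, that $h_jX_j$ is bounded and that $h_j$ is unbounded. By the Cartan decomposition, $h_j=k_ja_jk_j'$ with $k_j,k_j'$ bounded and $a_j$ dominant in a maximal split torus. After passing to a subsequence, $k'_j\to k'$ and $\abs{\alpha(a_j)}\to\infty$ for some simple root $\alpha$. Since $a_jk_j'X_j$ is bounded, $k'X$ has no component in the nilradical of the standard maximal parabolic subalgebra attached to $\alpha$. So $k'X$ lies in the opposite parabolic subalgebra, a contradiction. This proves (1).

Part (2) follows, because $\exp(Fy)$ is unbounded for nilpotent $y\ne0$.

The centralizer of a regular nilpotent element in the adjoint group is unipotent. By (2), the centralizers of $X$ in $H_{\rm ad}$ and in $\h$ are therefore trivial. The second of these is the orthogonal complement of $\pr[X,\g]$, which gives (3).
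\end{proof}

\begin{proposition}\label{prop: crit}
Let $\pi$ and $\tau$ be compatible irreducible representations of $G$ and $H$, and let $\OO$ and $\OO'$ be leading orbits of $\pi$ and $\tau$. Assume that $\OO$ is regular, that $\dim\OO'>2\rk\h$, and that $\pr X\in\overline{\OO'}$ for some stable $X\in\OO$. Then $\Hom_H(\pi,\tau)$ is infinite-dimensional.
\end{proposition}
\begin{proof}
Choose a neighbourhood $\Omega_1$ of $X$ in $\g$ that consists of stable elements and meets the nilpotent cone only in $\OO$. Let $L\subset\h$ be a small lattice such that $K=\exp L$ is a group. By Lemma \ref{lem: proper} there is a $K$-stable compact open neighbourhood $\Omega$ of $X$ such that
\begin{equation}\label{eq: transporter}
h\in H,\quad h\Omega\cap\Omega\ne\emptyset\quad\Longrightarrow\quad h\in ZK.
\end{equation}
For $y\in L$, let $A_y$ be the differential at $x=0$ of the map $x\mapsto\log(\exp y\exp x)$ on $\g$, and let $A_y'$ be its adjoint. Taking $L$ and then $\Omega$ small, we may assume that $(A_y')^{-1}\Omega\subset\Omega_1$ for all $y\in L$.

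Let $\LL\subset\g$ be a lattice such that $\Omega+\LL^\perp=\Omega$, and let $t\in F^{\times2}$ be small. By the Campbell--Hausdorff formula, $J_t=\exp(t\LL)$ is a group, and every $X'\in\Omega$ defines a character $\exp x\mapsto\psi(\langle X',x/t\rangle)$ of $J_t$. Let $f_t$ be the function whose Fourier transform is $1_{t^{-1}\Omega}$. Then $Q_t=\pi(f_t)$ is the projection onto the sum $V_t$ of the eigenspaces of these characters. It commutes with $ZK$.

We first show that
\begin{equation}\label{eq: lower}
\dim\Hom_H(\pi,\tau)\ge\dim\Hom_K(V_t,\tau).
\end{equation}
If $Q_t\pi(h)Q_t\ne0$, then $h$ intertwines the characters of some $X',X''\in\Omega$. Thus
\[
X'-hX''\in(\LL\cap h\LL)^\perp=\LL^\perp+h\LL^\perp,
\]
and $h\in ZK$ by \eqref{eq: transporter}. Similarly, suppose that $v$ is fixed by $\exp\LL'$ for a lattice $\LL'$, and that $Q_t\pi(h)v\neq0$. Then $h^{-1}\Omega$ meets $t\LL'^\perp$, so $h$ is bounded modulo $Z$ by Lemma \ref{lem: proper}. For $T\in\Hom_K(V_t,\tau)=\Hom_{ZK}(V_t,\tau)$, the sum
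\[
v\mapsto\sum_{h\in ZK\backslash H}\tau(h)^{-1}TQ_t\pi(h)v
\]
is therefore finite. It defines an $H$-map that extends $T$, and \eqref{eq: lower} follows.

Next we compute the character of $K$ on $V_t$. The function $f_t$ is supported in $t\LL$, and it is invariant under translation by $t$ times a fixed lattice. Also $\log(\exp y\exp x)=y+A_yx+O(\abs x^2)$, uniformly for $y\in L$. So for small $t$, the operator $\pi(\exp y)Q_t$ is the one attached to the function $x\mapsto f_t(A_y^{-1}(x-y))$. Put $d=\frac12\dim_F\OO=\dim\h-\rk\h$. The character expansion gives
\[
\tr(\exp y\mid V_t)=c_\OO(\pi)\abs t^{-d}\int_\OO1_\Omega(A'_yX')\,\psi(\kappa(\pr X',y/t))\,dX'
=c_\OO(\pi)\abs t^{-d}\hat\mu_y(y/t).
\]
Here $\mu_y$ is the density of the image of the measure $1_\Omega(A_y'X')\,dX'$ under $\pr$. It lies in $C_c^\infty(\h)$ by Lemma \ref{lem: proper}(3).

The map $y\mapsto\mu_y$ is locally constant on $L$, so the functions $\hat\mu_y$ are supported in one compact set. For small $t$ we therefore have $\hat\mu_y(y/t)=\hat\mu_0(y/t)$ for all $y\in L$. Pairing this character with the character of $\tau$, we obtain
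\[
\dim\Hom_K(V_t,\tau)=\frac{c_\OO(\pi)}{\operatorname{vol}L}\sum_{\OO''}c_{\OO''}(\tau)\abs t^{\rk\h-\frac12\dim\OO''}\int_{\OO''}\mu_0 .
\]
The function $\mu_0$ is non-negative, and it is positive near $\pr X$. So the leading orbits of $\tau$ contribute non-negative terms, and $\OO'$ contributes a positive one. The remaining terms are of smaller order. Since $\dim\OO'>2\rk\h$, the sum tends to infinity as $t\to0$.
\end{proof}

The next lemma supplies stable nilpotent elements.

\begin{lemma}\label{lem: exist}
Let $N\in\h$ be regular nilpotent, and let $Y\in\h$ be orthogonal to the centralizer of $N$. Assume that $N+\xi Y$ is stable. Then the $G$-orbit of $N$ contains a stable element $X$ with $\pr X\in F^{\times2}Y$.
\end{lemma}
\begin{proof}
Let $\mathbf p=(p_1,\dots,p_l)$ be basic invariant polynomials on $\h$. The gradient $\nabla p_i(x)$ commutes with $x$, and the $\nabla p_i(N)$ form a basis of the centralizer of $N$ \cite{Ko}. Define polynomial maps $a,b$ by
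\[
\mathbf p(x+sY)=a(x,s^2)+s\,b(x,s^2).
\]
By assumption, $a(N,0)=b(N,0)=0$.

We claim that $x\mapsto(a(x,0),b(x,0))$ is a submersion at $N$. If not, there are $p,p'$ in the span of the $p_i$, not both zero, with
\[
\nabla p(N)+(\partial_Y\nabla p')(N)=0 .
\]
Then $(\partial_Y\nabla p')(N)$ commutes with $N$. Differentiating the identity $[\nabla p'(x),x]=0$ at $N$ in the direction $Y$ now gives $[\nabla p'(N),Y]=0$. So the nilpotent element $\nabla p'(N)$ commutes with $N+\xi Y$, and it vanishes by Lemma \ref{lem: proper}(2). Hence $p'=0$, and then $p=0$. This proves the claim.

By the implicit function theorem, for small $t\in F^{\times2}$ there are $N_t\in\h$, tending to $N$, such that $a$ and $b$ vanish at $(N_t,t^2\xi^2)$. Then $X=N_t+t\xi Y$ is nilpotent. It is close to $N$, so it lies in the $G$-orbit of $N$. Finally, $N_t+\xi Y$ is stable by openness, and hence so is $X$.
\end{proof}

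\begin{theorem}\label{thm: big}
Let $n\ge3$ and let $\pi$ be a generic representation of $G_n$. Let $\tau$ be a compatible irreducible representation of $H_n$ that is neither a character nor minimal. Then $m(\pi,\tau)=\infty$.
\end{theorem}
\begin{proof}
In terms of matrix units, take
\[
N=\sum_{i=1}^{n-1}\mathrm e_{i,i+1},\qquad Y=\mathrm e_{n-1,1}-\mathrm e_{n,2}.
\]
Then $\tr(YN^k)=0$ for all $k$, so $Y$ is orthogonal to the centralizer of $N$. The $N$-stable subspaces are the members of the standard flag. Since $n\ge3$, no non-zero proper member is $Y$-stable. So Lemma \ref{lem: exist} applies.

The element $Y$ is nilpotent, of type $(3)$ if $n=3$ and of type $(2,2,1^{n-4})$ if $n\ge4$. It therefore lies in the closure of every nilpotent orbit of rank at least two, and in particular in the closure of the leading orbit of $\tau$. The orbit of $Y$ has dimension $6$ in the first case and $4n-8$ in the second. Both exceed $2(n-1)$, so Proposition \ref{prop: crit} applies.
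\end{proof}

\section{Families of induced representations}\label{sec: families}

Let $\HH_i(L,\cdot)$ be the derived functors of coinvariants on smooth representations of a group $L$. We use Shapiro's lemma, the K\"unneth formula and the exactness of coinvariants under unipotent groups (see \cite[Appendix]{Ca}). The centre of $L$ acts trivially on homology. So if a central element acts on a representation over a ring by a scalar $a$ with $a-1$ invertible, all the homology vanishes.

The case $i=0$ of the next lemma is essentially \cite[Proposition 1]{Ka}.

\begin{lemma}\label{lem: BZ}
For a smooth representation $\Pi$ of $G_n$, the $H_n$-module $\Pi\otimes S_0$ has a functorial filtration with graded pieces $\Gamma_n,\dots,\Gamma_1$, where $\Gamma_n$ is a submodule and
\[
\HH_i(H_n,\Gamma_k)\simeq\HH_i(H_{n-k},\Pi^{(k)}).
\]
\end{lemma}
\begin{proof}
Let $P_n$ be the mirabolic subgroup. We have $\Pi\otimes S_0=\ind_{P_n(F)}^{H_n}\Pi$, and Shapiro's lemma reads
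\[
\HH_i(H_n,\ind_{P_n(F)}^{H_n}V)=\HH_i(P_n(F),\abs\cdot^{-1}V).
\]
We use the Bernstein--Zelevinsky filtration of $\Pi$, whose graded pieces are $(\Phi^+)^{k-1}\Psi^+\Pi^{(k)}$.

Take coinvariants of $\Phi^+V$ under the unipotent radical $F^{n-1}$ of $P_n(F)$. This retains the non-trivial characters of $E^{n-1}$ that are trivial on $F^{n-1}$. They form a single $H_{n-1}$-orbit, and the result is $\ind_{P_{n-1}(F)}^{H_{n-1}}(\abs\cdot V)$. Hence
\[
\HH_i(P_n(F),\abs\cdot^{-1}\Phi^+V)=\HH_i(P_{n-1}(F),\abs\cdot^{-1}V).
\]
Likewise $\HH_i(P_n(F),\abs\cdot^{-1}\Psi^+V)=\HH_i(H_{n-1},V)$. Iterating these two identities proves the lemma.
\end{proof}

Let $\Delta_i$ be an essentially square-integrable representation of $G_{n_i}$, for $1\le i\le t$, and let $n=\sum n_i$. Let $R=\C[z_1^{\pm1},\dots,z_t^{\pm1}]$ and $v=\operatorname{val}_E\circ\det$. Consider the family
\[
\Pi_R=z_1^v\Delta_1\times\dots\times z_t^v\Delta_t
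\]
over $R$. We write $\pi_z$ for its fibre at $z\in(\C^\times)^t$.

We recall its filtration by $H_n$-orbits from \cite{JLR} and \cite[\S2.1]{Gu}. An orbit is given by decompositions $n_i=n_{i,1}+\dots+n_{i,s_i}$ and an involution $\epsilon$ of the pairs $(i,j)$ that preserves the $n_{i,j}$. For fixed $i$, the first coordinate of $\epsilon(i,j)$ is required to increase strictly with $j$. The corresponding Jacquet module of $\Delta_i$ is either zero or of the form $\Delta_{i,1}\otimes\dots\otimes\Delta_{i,s_i}$, obtained by cutting the segment from the top down.

Let $L_\epsilon$ be the product of one group $H_{n_{i,j}}$ for each fixed point of $\epsilon$, and one group $G_{n_{i,j}}$, embedded by $g\mapsto(g,g^\sigma)$, for each exchanged pair. The graded piece attached to the orbit has homology
\begin{equation}\label{eq: orbit}
\HH_*\Bigl(L_\epsilon,\ \bigotimes_{i}z_i^v(\Delta_{i,1}\otimes\dots\otimes\Delta_{i,s_i})\Bigr).
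\end{equation}
In degree zero this is \cite[Lemma 2.1]{Gu}. Its proof consists of Frobenius reciprocity followed by taking coinvariants under the unipotent radical of the stabilizer. With Shapiro's lemma it gives \eqref{eq: orbit} in every degree.

\begin{lemma}\label{lem: fg}
The $R$-modules $\HH_0(H_n,\Pi_R)$ and $\HH_0(H_n,\Pi_R\otimes S_0)$ are finitely generated.
\end{lemma}
\begin{proof}
Let $L_\epsilon^0\subset L_\epsilon$ be the subgroup on which all determinants are units. Together with the centre, it generates a subgroup of finite index. So the $L_\epsilon^0$-coinvariants of $\bigotimes\Delta_{i,j}$ are a finite sum of eigenspaces for $L_\epsilon$. Each has dimension at most one, by Lemma \ref{lem: flicker} and Schur's lemma. Hence \eqref{eq: orbit} is finitely generated in degree zero, which proves the first assertion. The second follows from the first, Lemma \ref{lem: BZ} and the Leibniz rule.
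\end{proof}

\section{The branching law for minimal representations}\label{sec: minimal}

For a generic representation $\pi$ of $G_n$, put
\[
\BB(\pi)=\Hom_{H_n}(\pi\otimes S_0,\C).
\]
This space is finite-dimensional by Lemma \ref{lem: fg}. It is also non-zero. Indeed, by \eqref{eq: shift} the integrals $I(s,W,\Phi)$ with $\Phi\in S_0$ do not all vanish, and their leading Laurent coefficient at $s=0$ lies in $\BB(\pi)$.

We first need a uniqueness statement. It belongs to the twisted Gan--Gross--Prasad problem \cite{GGP}, in the case where the unitary group is split. We deduce it from \cite{AGRS}.

\begin{proposition}\label{prop: one}
For every irreducible representation $\pi$ of $G_n$, we have $\dim\Hom_{H_n}(\pi\otimes S,\C)\le1$.
\end{proposition}
\begin{proof}
The space in question is $\Hom_{G_n}(\mathcal I,\pi^\vee)$, where $\mathcal I=\ind_{H_n}^{G_n}S$. It suffices to prove that every bilinear form on $\mathcal I$ invariant under all pairs $(g,g^\iota)$ is symmetric. To see this, note that $\pi^\vee$ carries a non-degenerate form $\beta$ with the same invariance. For non-zero $T,T':\mathcal I\to\pi^\vee$ we then get $\beta(Tf,T'f')=\beta(Tf',T'f)$. So $\ker T=\ker T'$, and $T,T'$ are proportional.

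Now $\mathcal I=C_c^\infty((G_n\times F^n)/H_n)$. We apply Frobenius descent along $(g_1,g_2)\mapsto\gamma={}^tg_2g_1$. The bilinear forms become distributions on $G_n\times F^n\times F^n$ invariant under
\[
(\gamma,x_1,x_2)\mapsto({}^th_2\gamma h_1,\,x_1h_1,\,x_2h_2),\qquad h_1,h_2\in H_n .
\]
We must show that these are invariant under $(\gamma,x_1,x_2)\mapsto({}^t\gamma,x_2,x_1)$.

For $\lambda\in E^\times$, the set where $\lambda\gamma+(\lambda\gamma)^\sigma$ is invertible is open and stable under all these maps. These sets cover $G_n$, so by scaling it is enough to work on the one with $\lambda=1$. A second descent, along $\gamma\mapsto\frac12(\gamma+\gamma^\sigma)$, reduces us to $\gamma=1+\xi y$ with $y\in\mathfrak{gl}_n(F)$. In terms of the matrix
\[
\begin{pmatrix}y&{}^tx_2\\x_1&0\end{pmatrix}\in\mathfrak{gl}_{n+1}(F),
\]
the remaining action is conjugation by $H_n$, and the involution is transposition. After multiplication by a compactly supported function of $\det(1+\xi y)\in E^\times$, our distribution extends by zero to $\mathfrak{gl}_{n+1}(F)$.

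By \cite[Theorem 2]{AGRS}, a distribution on $H_{n+1}$ invariant under conjugation by $H_n$ is invariant under transposition. The same then holds on $\mathfrak{gl}_{n+1}(F)$, which is covered by the translates of $H_{n+1}$ by scalar matrices.
\end{proof}

\begin{corollary}\label{cor: one}
If $\pi$ is generic and $c_\pi|_{F^\times}\neq1$, then $\dim\BB(\pi)=1$.
\end{corollary}
\begin{proof}
Choose $a\in F^\times$ with $c_\pi(a)\ne1$. Each $b\in\BB(\pi)$ extends to the invariant form $(w,\Phi)\mapsto(1-c_\pi(a))^{-1}b(w,\Phi-\Phi(a^{-1}\cdot))$ on $\pi\otimes S$.
\end{proof}

Suppose now that $c_\pi|_{F^\times}=1$. Then every $b\in\BB(\pi)$ factors through $\pi\otimes C^\infty(\PP^{n-1}(F))$. Let $\Phi^\circ=1_{\oo^n}-1_{\varpi\oo^n}$. Its image in $C^\infty(\PP^{n-1}(F))$ is a non-zero constant. So there is an exact sequence
\begin{equation}\label{eq: seq}
0\to\Hom_{H_n}(\pi,\Lambda^\vee)\to\BB(\pi)\xrightarrow{\ b\mapsto b(\cdot,\Phi^\circ)\ }\Hom_{H_n}(\pi,\C).
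\end{equation}

\begin{proposition}\label{prop: nonzero}
Let $\pi$ be generic with $c_\pi|_{F^\times}=1$. If $\pi$ is not primitive, then $m(\pi,\Lambda^\vee)\ne0$.
\end{proposition}
\begin{proof}
If $\pi$ is not distinguished, this follows from \eqref{eq: seq}. Otherwise $\pi=\Delta_1\times\dots\times\Delta_t$ with $t\ge2$. Let $\mathcal T$ be the identity component of the group $\{z:\prod z_i^{n_i}=1\}$. For $z\in\mathcal T$ the central character of $\pi_z$ is $c_\pi$, and $\pi_z$ is irreducible on a dense open subset of $\mathcal T$.

Suppose that $\pi_z$ is irreducible and distinguished. By Lemma \ref{lem: flicker}, there is an involution $\epsilon$ of $\{1,\dots,t\}$ with
\[
z_{\epsilon(i)}^v\Delta_{\epsilon(i)}\simeq(z_i^v\Delta_i)^*\quad\text{for all } i.
\]
For a given $\epsilon$ this condition on $z$ is closed, and it confines each $z_iz_{\epsilon(i)}$ to a finite set. If it held on all of $\mathcal T$, which has dimension $t-1$, then $\epsilon$ would have a single orbit. We would then have $t=2$ and $\Delta_2\simeq\Delta_1^*$, so $\pi$ would be primitive.

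Thus $\pi_z$ is irreducible and not distinguished for $z$ in a dense subset of $\mathcal T$. By the first case, these $z$ lie in the support of $\HH_0(H_n,\Pi_R\otimes\Lambda)$. This module is finitely generated by Lemma \ref{lem: fg}, so its support is closed. Its fibre at $z=1$ is therefore non-zero.
\end{proof}

\begin{proposition}\label{prop: zero}
If $\pi$ is primitive, then $m(\pi,\Lambda^\vee)=0$.
\end{proposition}
\begin{proof}
Let $d$ be the order of the pole of $L(s,\pi)$ at $0$. Consider the graded pieces of the Leibniz filtrations of $\pi^{(k)}$ for $0<k<n$, and let $d'$ be the number of those that are distinguished. We claim that the distinguished pieces are irreducible and that $d\ge d'+1$.

If $\pi$ is square-integrable, all the pieces have positive exponent. So $d'=0$, while $d\ge1$ by Lemma \ref{lem: asai}.

Now let $\pi=\Delta\times\Delta^*$, where we may assume $e(\Delta)\ge0$. Consider a piece $\Delta'\times\Delta''$, with $\Delta'$ a truncation of $\Delta$ and $\Delta''$ a truncation of $\Delta^*$. Comparing upper ends shows that $\Delta'$ does not precede $\Delta''$. Also $e(\Delta')+e(\Delta'')>0$, because $k>0$. By Proposition \ref{prop: dist}(2), this piece is not distinguished.

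Every other piece is a single truncation of $\Delta$ or of $\Delta^*$. The truncations of a given representation have distinct exponents, so at most one of them is distinguished. The claim now follows from the two parts of Lemma \ref{lem: asai}.

Let $A=\C[[s]]$, regard $\nu^{s/2}\pi$ as a representation over $A$, and put
\[
M_0=\HH_0(H_n,\nu^{s/2}\pi\otimes S_0).
\]
The zeta integrals define an $A$-linear map $I:M_0\to\C((s))$. Let $M_{00}\subset M_0$ be the image of the submodule $\Gamma_n$ of Lemma \ref{lem: BZ}. It is a cyclic $A$-module. It comes from Whittaker functions whose restrictions to $P_n(E)$ have compact support modulo $U_n(E)$, so $I(M_{00})\subset A$.

Each piece $\rho$ considered above has a central character. Hence the coinvariants of $\nu^{s/2}\rho$ are killed by $s$, and they equal the coinvariants of $\rho$. So $M_0/M_{00}$ has length at most $d'\le d-1$.

On the other hand, $I(M_0)\supset s^{1-d}A$ by \eqref{eq: shift}. Comparing lengths, we find that $I(M_{00})=A$ and that $I$ maps $M_0/M_{00}$ isomorphically onto $s^{1-d}A/A$. So $I:M_0\to s^{1-d}A$ is an isomorphism. Therefore $\BB(\pi)$, which is the dual of $M_0/sM_0$, is spanned by $b=s^{d-1}I|_{s=0}$.

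Some integral has a pole of order $d$, and none with $\Phi\in S_0$ does. So $I(s,W,1_{\oo^n})$ has a pole of order $d$ for some $W$. Then $b(W,\Phi^\circ)\ne0$ by \eqref{eq: shift}, and \eqref{eq: seq} completes the proof.
\end{proof}

We can now assemble the branching law.

\begin{theorem}\label{thm: law}
Let $n\ge3$. Let $\pi$ be a generic representation of $G_n$, and let $\tau$ be a compatible, infinite-dimensional irreducible representation of $H_n$.
\begin{enumerate}
\item Suppose that $\chi\tau$ is $\Lambda$ or $\Lambda^\vee$ for a character $\chi$ of $E^\times$. Then $m(\pi,\tau)$ is finite, and it vanishes if and only if $\chi\pi$ is primitive.
\item In every other case $m(\pi,\tau)\ne0$, and $m(\pi,\tau)=1$ if $\tau$ is minimal.
\end{enumerate}
\end{theorem}
\begin{proof}
Characters of $F^\times$ extend to $E^\times$, and a simultaneous twist preserves $m$. The dual of a primitive representation is primitive. So (1) follows from \eqref{eq: dual}, \eqref{eq: seq} and Propositions \ref{prop: nonzero} and \ref{prop: zero}.

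For any other minimal $\tau$, we may assume after twisting that $\tau=S_\omega^\vee$ with $\omega\ne1$. Then $c_\pi|_{F^\times}=\omega^{-1}$ and $\Hom_{H_n}(\pi,\tau)=\BB(\pi)$, so Corollary \ref{cor: one} applies. Non-minimal $\tau$ are covered by Theorem \ref{thm: big}.
\end{proof}

\section{The multiplicity formula for tempered representations}\label{sec: temp}

In this section the $\Delta_i$ are unitary and $\pi=\Delta_1\times\dots\times\Delta_t$. Let $A=\C[[u_1,\dots,u_t]]$ be the completion of $R$ at $z=1$, where $z_i^v=\nu^{u_i}$. Let $\mathfrak m$ be its maximal ideal and $\Pi=\Pi_R\otimes_RA$. Put
\[
M_0=\HH_0(H_n,\Pi\otimes S_0),\qquad M=\HH_0(H_n,\Pi\otimes S),\qquad \overline M=\HH_0(H_n,\Pi).
\]
Evaluation at $0$ identifies $S/S_0$ with $\C$. This gives an exact sequence
\begin{equation}\label{eq: long}
\HH_1(H_n,\Pi\otimes S)\to\HH_1(H_n,\Pi)\to M_0\to M\to\overline M\to0 .
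\end{equation}

\begin{lemma}\label{lem: free}
We have $M\simeq A$ and $\HH_1(H_n,\Pi\otimes S)=0$.
\end{lemma}
\begin{proof}
The Fourier transform gives $S\simeq\abs\cdot^{-1}S^\iota$. Applying $\iota$, we may therefore replace $\Pi$ by $\Pi'=\nu^{1/2}\Pi^\iota$. For $0\le k<n$, every Leibniz piece of $\Pi'^{(k)}$ reduces modulo $\mathfrak m$ to a product of representations of positive exponent. The action of the centre shows that it has no homology. Since $\Pi'^{(n)}=A$, the assertion follows from Lemma \ref{lem: BZ}.
\end{proof}

\begin{lemma}\label{lem: H1}
We have $\HH_1(H_n,\Pi)=0$.
\end{lemma}
\begin{proof}
Suppose first that $t=1$. The proper truncations of $\Delta_1$ have positive exponent, so $M_0\simeq A$ by Lemma \ref{lem: BZ}. The action of the centre shows that $\overline M$ is a torsion module. Hence $M_0\to M\simeq A$ is injective, and the assertion follows from \eqref{eq: long} and Lemma \ref{lem: free}.

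In general, we show that every module \eqref{eq: orbit} vanishes in degree one after tensoring with $A$. By the action of the centre of $L_\epsilon$, we need only consider orbits with $e(\Delta_{\epsilon(i,j)})=-e(\Delta_{i,j})$ for all $(i,j)$. Note that $e(\Delta_{i,1})\ge0$, with equality if and only if $s_i=1$.

Suppose that some $s_i>1$, and take the least such $i$. The piece indexed by $(i',j')=\epsilon(i,1)$ has negative exponent, so $j'>1$. Hence the piece indexed by $\epsilon(i',1)$ also has negative exponent. But the first coordinate of $\epsilon(i',1)$ is less than $i$, so that exponent is zero. This contradiction shows that all $s_i=1$.

By the K\"unneth formula, it remains to treat each factor of $L_\epsilon$. A fixed point of $\epsilon$ is covered by the case $t=1$. For an exchanged pair $\{i,j\}$, let $G^0$ be the kernel of $\nu$ on $G_{n_i}$. By Shapiro's lemma, the first homology is a sum of copies of $\HH_1(G^0,\Delta_i\otimes\Delta_j^\sigma)$. The dual of this space is $\operatorname{Ext}^1_{G^0}(\Delta_i,\Delta_j^*)$. It vanishes: $G^0$ has compact centre, and by Casselman's criterion such an extension is square-integrable, hence unitary.
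\end{proof}

By the two lemmas, $M_0$ is isomorphic to an ideal $\mathfrak a$ of $A$ with $\overline M\simeq A/\mathfrak a$. Hence
\begin{equation}\label{eq: gens}
\dim\BB(\pi)=\dim\mathfrak a/\mathfrak{ma}.
\end{equation}

\begin{lemma}\label{lem: ideal}
If $\pi$ is distinguished, then $\mathfrak a$ is generated by a regular sequence of length $r(\pi)$ in $\mathfrak m$.
\end{lemma}
\begin{proof}
For square-integrable $\Delta$ and $k\ge1$, put $p_{\Delta,k}=\sum_{\Delta_i\simeq\Delta}u_i^k$. Let $\mathfrak b$ be the ideal generated by all the elements
\[
p_{\Delta,k}-(-1)^kp_{\Delta^*,k}.
\]
We first describe $\mathfrak b$, and then show that $\mathfrak a=\mathfrak b$.

Let $\Delta$ occur $a$ times among the $\Delta_i$. If $\Delta\not\simeq\Delta^*$, the relations for $\Delta$ amount to the $a$ equations expressing
\[
\prod_{\Delta_i\simeq\Delta}(T-u_i)=\prod_{\Delta_i\simeq\Delta^*}(T+u_i).
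\]
If $\Delta\simeq\Delta^*$, they amount to the vanishing of the $\lceil a/2\rceil$ odd elementary symmetric functions of the corresponding variables. In the second case, Proposition \ref{prop: dist}(1) shows that $\Delta$ is distinguished when $a$ is odd. So the total number of equations is $r(\pi)$.

The zero set of $\mathfrak b$ is the union of the linear spaces $V_\epsilon=\{u:u_{\epsilon(i)}=-u_i\text{ for all }i\}$. Here $\epsilon$ runs over the involutions with $\Delta_{\epsilon(i)}\simeq\Delta_i^*$ and at most one fixed point in each isomorphism class. Each $V_\epsilon$ has codimension $r(\pi)$, so our equations form a regular sequence.

At a general point of $V_\epsilon$, the variables attached to any one class are distinct. The elementary symmetric functions are then local coordinates, so $A/\mathfrak b$ is generically reduced. Being a complete intersection, it is reduced.

By Proposition \ref{prop: dist}(1), $\pi_z$ is distinguished for general $z$ in the subtorus corresponding to $V_\epsilon$. By Lemma \ref{lem: fg}, the support of $\overline M$ contains every $V_\epsilon$. Hence $\mathfrak a\subset\mathfrak b$.

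For the reverse inclusion, let $\zeta$ be an element of the Bernstein centre of $G_n$, viewed as a distribution. Let $\zeta^*$ be its image under $g\mapsto(g^\sigma)^{-1}$, so that $\zeta^*(\pi')=\zeta(\pi'^*)$ for irreducible $\pi'$. The convolution of $\zeta$ with the Haar measure of $H_n$ is bi-$H_n$-invariant. By Lemma \ref{lem: flicker}, it does not change when $\zeta$ is replaced by $\zeta^*$. So $\zeta-\zeta^*$ kills the $H_n$-coinvariants of $C_c^\infty(G_n)$, and hence those of every smooth representation.

Thus the image of $\zeta-\zeta^*$ in $A$ lies in $\mathfrak a$. Since $\pi\simeq\pi^*$ and $\mathfrak a$ is closed, this remains true for $\zeta$ in the completion of the Bernstein centre at $\pi$.

For cuspidal $\rho$, that completion contains the $k$-th power sum $P_{\rho,k}$ of the parameters that deform the copies of $\rho$ in the cuspidal support of $\pi$. Its image in $A$ is the sum of the $u_i^k$ over those $i$ whose segment contains $\rho$. Also $P_{\rho,k}^*=(-1)^kP_{\rho^*,k}$.

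A unitary segment is determined by either of its ends. Let $\rho$ be the upper end of $\Delta$, so that $\rho^*$ is the lower end of $\Delta^*$. Then $\zeta=P_{\rho,k}-P_{\nu\rho,k}$ maps to $p_{\Delta,k}$, and $\zeta^*$ maps to $(-1)^kp_{\Delta^*,k}$. So $\mathfrak b\subset\mathfrak a$.
\end{proof}

\begin{theorem}\label{thm: temp}
Let $n\ge2$, and let $\pi$ be an irreducible tempered representation of $G_n$ with $c_\pi|_{F^\times}=1$. Then
\[
m(\pi,\Lambda)=m(\pi,\Lambda^\vee)=\abs{r(\pi)-1}.
\]
\end{theorem}
\begin{proof}
Since $r(\pi^\vee)=r(\pi)$, it is enough by \eqref{eq: dual} to treat $\Lambda^\vee$. If $\pi$ is not distinguished, then $\mathfrak a=A$ by Nakayama's lemma. So $m(\pi,\Lambda^\vee)=1$ by \eqref{eq: gens} and \eqref{eq: seq}.

If $\pi$ is distinguished, then $\dim\BB(\pi)=r(\pi)$ by Lemma \ref{lem: ideal}. It remains to show that the last map in \eqref{eq: seq} is non-zero. Choose $w\in\Pi$ whose image generates $\overline M$. Then $w\otimes1_{\oo^n}$ maps to a unit of $M\simeq A$. So $w\otimes\Phi^\circ$ maps to a unit times $1-c_\Pi(\varpi)$, which is a unit times $\sum n_iu_i$. This element is not in $\mathfrak m^2$, and hence not in $\mathfrak{ma}$. Therefore $b(\cdot,\Phi^\circ)\ne0$ for some $b\in\BB(\pi)$.
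\end{proof}

\begin{example}
If $\pi$ is square-integrable and $c_\pi|_{F^\times}=1$, then $m(\pi,1)+m(\pi,\Lambda)=1$. For $n=2$, where $\Lambda$ is the Steinberg representation, this is part of Prasad's theorem \cite{Pr92}.

If $\chi_1,\dots,\chi_n$ are distinct characters of $E^\times/F^\times$, then $m(\chi_1\times\dots\times\chi_n,\Lambda)=n-1$. If they are all equal, the multiplicity is $\lceil n/2\rceil-1$.
\end{example}

\section{Complements on other Galois pairs}\label{sec: other}

We return to the notation of \S\ref{ss: exp}.

\begin{theorem}\label{thm: other}
Assume one of the following.
\begin{enumerate}
\item $H=\GL_m(D)$, with $D$ the quaternion division algebra over $F$ and $m\ge2$, and $\pi$ is a generic representation of $G=\GL_{2m}(E)$.
\item $\mathbf H$ is quasi-split, and $\h$ is absolutely simple of type $B_l$ $(l\ge3)$, $D_l$ $(l\ge4)$, $E_6$, $E_7$, $E_8$, $F_4$ or $G_2$. For the unipotent radical $\mathbf U$ of a Borel $F$-subgroup, $\pi$ is generic with respect to a non-degenerate character of $\mathbf U(E)$ that is trivial on $\mathbf U(F)$.
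\end{enumerate}
Then $\Hom_H(\pi,\tau)$ is infinite-dimensional for every compatible, infinite-dimensional irreducible representation $\tau$ of $H$.
\end{theorem}

If $\mathbf H$ is adjoint, all non-degenerate characters of $\mathbf U(E)$ are conjugate, so (2) covers every generic $\pi$.

\begin{proof}
Let $\OO'$ be a leading orbit of $\tau$. It is non-zero because $\tau$ is infinite-dimensional. We check the hypotheses of Proposition \ref{prop: crit}.

(1) Write $D=E\oplus Ej$, with $ja=a^\sigma j$ and $j^2\in F^\times$. Choose $c_1,\dots,c_m\in F^\times$ with sum zero, and let
\[
Y=(c_kj^{\,i-k+1})_{i,k}\in\mathfrak{gl}_m(D).
\]
Then $Y$ has rank one over $D$ and $Y^2=0$. By the Jordan form, $Y\in\overline{\OO'}$. Hence $\dim\OO'\ge8m-8>2(2m-1)$.

Identify $D\otimes E$ with the algebra of $2\times2$ matrices by $a+bj\mapsto\left(\begin{smallmatrix}a&b\\j^2b^\sigma&a^\sigma\end{smallmatrix}\right)$. Order the resulting basis of $E^{2m}$ as
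\[
(1,+),\dots,(m,+),(m,-),\dots,(1,-).
\]
The Galois involution of $\g$ then exchanges upper and lower triangular matrices.

The diagonal of $Y$ is zero. The entries just above it are $c_2,\dots,c_m$, then $c_m$, then $c_{m-1}j^2,\dots,c_1j^2$. So the upper triangular part $Y^+$ of $Y$ is regular nilpotent, and $X=2\xi Y^+$ satisfies $\pr X=Y$. A parabolic subalgebra containing $X$ contains all upper triangular matrices of $\g$. If it is defined over $F$, it also contains the lower triangular ones. So $X$ is stable.

(2) Fix a maximal $F$-torus in the Borel subgroup, and order the roots so that those of $\mathbf U$ are negative. The given character is $\exp x\mapsto\psi(\langle N,x\rangle)$ for a regular nilpotent $N$ in the sum of the simple root spaces. It is trivial on $\mathbf U(F)$, so $N\in\h$. The $G$-orbit of $N$ is leading for $\pi$.

In the listed types, exactly one simple root $\alpha$ is not orthogonal to the highest root $\tilde\alpha$. It is long, and it has coefficient $2$ in $\tilde\alpha$. Therefore
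\[
\beta=s_\alpha\tilde\alpha=\tilde\alpha-\alpha
\]
is a long, Galois-invariant root that involves every simple root. Its height is $\mathsf h-2$, where $\mathsf h$ is the Coxeter number.

The orbit $\OO'$ spans $\h$, so some $Y'\in\OO'$ has a non-zero component $Y$ in the root space of $-\beta$. Since $\beta$ is long, $t^2\beta^\vee(t)Y'\to Y$ as $t\to0$. Hence $Y\in\overline{\OO'}$. It follows that $\dim\OO'\ge2\mathsf h^\vee-2$, where $\mathsf h^\vee$ is the dual Coxeter number. In the listed types this exceeds $2\rk\h$.

The centralizer of $N$ is graded by height, and the degrees that occur are the exponents of $\h$ \cite{Ko}. The number $2$ is an exponent only in type $A$, so by symmetry $\mathsf h-2$ is not an exponent here. Thus $Y$ is orthogonal to the centralizer of $N$.

Finally, a parabolic subalgebra containing $N$ is standard, and no proper standard one contains $Y$. So $N+\xi Y$ is stable, and Lemma \ref{lem: exist} supplies the required element $X$.
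\end{proof}

\end{document}
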